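\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\bX}{\mathfrak{b}_X}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{Prob}
\DeclareMathOperator{\Sub}{Sub}

\title{Boundary maps and strongly proximal state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

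\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kalantar and Scarparo that the $C^*$-algebras of a germinal representation of a boundary action carry exactly one boundary map. We show directly that their state spaces are strongly proximal, so that no injectivity is needed. The applications to traces and simplicity then follow without the Furstenberg boundary.

We also show that amenability of the group of germs $\G_x/\G_x^0$, which is sufficient for simplicity of $C^*_{\la_{\G/\G_x}}(\G)$, is not necessary.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kalantar--Kennedy \cite{KK}, Breuillard--Kalantar--Kennedy--Ozawa \cite{BKKO} and Kennedy \cite{Ken}, ideals and traces of $C^*$-algebras generated by a discrete group $\G$ have often been studied through \emph{boundary maps}. These are the equivariant unital completely positive maps into $C(\partial_F\G)$, the algebra of continuous functions on the Furstenberg boundary. Kalantar and Scarparo \cite{KS} determined the boundary maps for the following class of representations.

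\begin{defn*}
Let $X$ be a compact $\G$-space, and write $X^g$ for the set of points fixed by $g\in\G$. A \emph{germinal representation} of $(\G,X)$ consists of a unitary representation $\pi$ of $\G$ and a unital $*$-representation $\rho$ of $C(X)$ on the same Hilbert space such that, for $g\in\G$ and $f\in C(X)$,
\[
\pi(g)\rho(f)=\rho(gf)\pi(g),\qquad\text{and}\qquad \pi(g)\rho(f)=\rho(f)\ \text{ if }\supp f\subset X^g.
\]
The closed linear spans of the operators $\pi(g)$ and of the operators $\rho(f)\pi(g)$ are denoted by $C^*_\pi(\G)$ and $C^*_{\pi\times\rho}(\G,X)$, respectively.
\end{defn*}

For a $\G$-boundary $X$, write $\bX\colon\partial_F\G\to X$ for the canonical factor map, and put $\Delta_g:=\overline{\bX^{-1}(\interior X^g)}$. Our purpose is to give a simpler proof of the main theorem of that paper, \cite[Theorem 4.4]{KS}. No countability or metrizability is assumed.

\begin{theorem*}[Theorem~\ref{thm:main}]
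If $(\pi,\rho)$ is a germinal representation of a boundary action of $\G$ on $X$, then $C^*_{\pi\times\rho}(\G,X)$ has exactly one boundary map $\psi$, and the only boundary map on $C^*_\pi(\G)$ is the restriction of $\psi$. For $g\in\G$ and $f\in C(X)$,
\[
\psi(\pi(g))=\one_{\Delta_g},\qquad \psi(\rho(f))=f\circ\bX .
\]
\end{theorem*}

The proof in \cite{KS} rests on $\G$-injectivity of $C(\partial_F\G)$ \cite[Theorem 3.11]{KK}. Injectivity is used there to produce $\psi$, to extend boundary maps from $C^*_\pi(\G)$, and to bound the support of $\psi(\pi(g))$. The later variants of the theorem, for minimal actions \cite{KS2} and for representations induced from characters \cite{FG}, follow the same route. We replace all of this by one dynamical statement.

\begin{proposition*}[Proposition~\ref{prop:key}]
Under the same hypotheses, $\G$ acts strongly proximally on the state space of $C^*_{\pi\times\rho}(\G,X)$.
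\end{proposition*}

The reason is easiest to see when $\G$ is countable. Then some $x\in X$ lies on none of the topological boundaries $\partial X^g$, and $\delta_x$ extends to only one state. Contracting towards $x$ in $X$ therefore contracts the state space towards that state.

Existence and uniqueness now come together, because $\partial_F\G$ maps in exactly one way into a strongly proximal space. Subalgebras need no separate treatment, because strong proximality passes to factors. About $\partial_F\G$ we use only its definition, and about $C^*$-algebras only basic facts on states.

The proposition also gives the applications in \cite{KS} in a few lines each, with no reference to $\partial_F\G$ or to completely positive maps. Here $\G_x$ is the stabilizer of $x$, and $\G_x^0$ consists of the elements acting trivially near $x$.

\begin{theorem*}[Theorem~\ref{thm:trace} and Corollary~\ref{cor:simple}]
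Let $X$ be a $\G$-boundary. If the action is faithful and $(\pi,\rho)$ is germinal, then $C^*_\pi(\G)$ has a trace exactly when the action is topologically free. For any $x\in X$ with $\G_x/\G_x^0$ amenable, $C^*_{\la_{\G/\G_x}}(\G)$ is simple.
\end{theorem*}

In \cite[Theorem 5.8]{KS} the converse of the last assertion is stated as well. That converse is false, as Example~\ref{ex:counter} shows. Corollary~\ref{cor:simple} gives a necessary and sufficient condition in its place. The uniqueness theorem is not affected.

\medskip

The closest precedent for our method is Haagerup's proof \cite[Theorem 4.5]{Haa} that a free boundary action forces the canonical trace into the orbit closure of every state of the reduced $C^*$-algebra. Amrutam, Glasner and Glasner \cite[Section 4]{AGG} adapted his argument to topologically free boundaries by avoiding finitely many fixed sets at a time. We run it on measures on the state space instead of single states, and we avoid the sets $\partial X^g$ instead of the sets $X^g$. The link between boundary maps and boundaries inside state spaces is due to Kennedy \cite{Ken}. Two small steps are shared with \cite{KS}: the computation in Lemma~\ref{lem:local} (compare \cite{AS} and \cite[Lemma 2.2]{HK}), and the covering argument that ends the proof of Theorem~\ref{thm:main}, which comes from \cite[Lemma 3.2]{BKKO}. Both are written out below.

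\medskip

Section~\ref{sec:prelim} sets up notation. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:appl} treats ideals and traces. Section~\ref{sec:thomp} contains the application to Thompson's groups and the counterexample.

\section{Preliminaries}\label{sec:prelim}

The group $\G$ is discrete, compact spaces are Hausdorff and non-empty, and Hilbert spaces are non-zero.

\subsection{Boundary actions}
Let $\pr(Z)$ denote the weak*-compact space of regular probability measures on a compact $\G$-space $Z$. We call $Z$ \emph{strongly proximal} if every orbit closure in $\pr(Z)$ contains a point mass. This property passes to continuous equivariant images, since probability measures lift along continuous surjections.

A \emph{$\G$-boundary} is a minimal strongly proximal space $X$. Equivalently, every non-empty closed invariant subset of $\pr(X)$ contains all point masses. The \emph{Furstenberg boundary} $\partial_F\G$ is the $\G$-boundary that maps continuously and equivariantly onto every $\G$-boundary. The next fact is classical (see \cite{Fur,Gla}).

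\begin{lemma}\label{lem:prox}
If $Z$ is strongly proximal, there is exactly one continuous equivariant map $\partial_F\G\to Z$.
\end{lemma}

\begin{proof}
A minimal closed invariant subset of $Z$ is a $\G$-boundary, so a map exists. If $\alpha$ and $\beta$ are two such maps, then $\{\frac12(\delta_{\alpha(y)}+\delta_{\beta(y)}):y\in\partial_F\G\}$ is closed and invariant in $\pr(Z)$, so it contains a point mass. Thus $\alpha$ and $\beta$ agree at some point, and by minimality they agree everywhere.
\end{proof}

\subsection{State spaces}\label{ss:states}
If $\G$ acts on a unital $C^*$-algebra $B$, the state space $S(B)$ is a compact $\G$-space. Positive maps into commutative $C^*$-algebras are completely positive. Hence the formula $\varphi_y(a)=\psi(a)(y)$ identifies boundary maps $\psi$ on $B$ with continuous equivariant maps $y\mapsto\varphi_y$ from $\partial_F\G$ to $S(B)$.

The action on $C(X)$ is $(gf)(x)=f(g^{-1}x)$. On $C^*_{\pi\times\rho}(\G,X)$, the element $g$ acts by conjugation by $\pi(g)$.

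\subsection{Limits of stabilizers}\label{ss:limits}
Let $X$ be a compact $\G$-space and $x\in X$. Put
\[
\G_x:=\{g\in\G:x\in X^g\},\qquad \G_x^0:=\{g\in\G:x\in\interior X^g\}.
\]
Then $\G_x^0$ is a normal subgroup of $\G_x$. We view both as points of the compact space $\Sub(\G)\subset\{0,1\}^\G$ of subgroups of $\G$.

Each set $\partial X^g=X^g\setminus\interior X^g$ is closed and nowhere dense, so finitely many of them never cover a neighborhood of $x$. Hence there is a net $x_i\to x$ such that
\begin{equation}\label{eq:generic}
\text{for every $g\in\G$, eventually } x_i\notin\partial X^g .
\end{equation}
After passing to a subnet, $\G_{x_i}^0$ converges to a subgroup $\La$. We call any $\La$ obtained in this way a \emph{limit stabilizer at $x$} (compare the stabilizer systems of \cite{GW,LM}). Since $\interior X^g$ is open and $X^g$ is closed, we have $\G_x^0\leq\La\leq\G_x$.

\section{Strong proximality and uniqueness of boundary maps}\label{sec:main}

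In this section and the next, $X$ is a $\G$-boundary, $(\pi,\rho)$ is a germinal representation of $(\G,X)$, and $A:=C^*_{\pi\times\rho}(\G,X)$.

\begin{lemma}\label{lem:local}
Let $\varphi\in S(A)$ satisfy $\varphi\circ\rho=\delta_x$, and let $g\in\G$ be such that $x\notin\partial X^g$. Then $\varphi(\rho(f)\pi(g))=f(x)\one_{\G_x^0}(g)$ for all $f\in C(X)$.
\end{lemma}

\begin{proof}
The element $c:=\rho(f)-f(x)1$ satisfies $\varphi(c^*c)=\varphi(cc^*)=0$. By the Cauchy--Schwarz inequality,
\[
\varphi(\rho(f)\pi(g))=f(x)\varphi(\pi(g))=\varphi(\pi(g)\rho(f))\qquad(f\in C(X)).
\]
It remains to compute $\varphi(\pi(g))$. If $x\in\interior X^g$, choose $f$ with $f(x)=1$ and $\supp f\subset X^g$. Applying $\varphi$ to $\pi(g)\rho(f)=\rho(f)$ gives $\varphi(\pi(g))=1$. Otherwise $gx\neq x$, and we choose $f$ with $f(x)=1$ and $f(g^{-1}x)=0$. Applying $\varphi$ to $\pi(g)\rho(f)=\rho(gf)\pi(g)$ gives $\varphi(\pi(g))=0$.
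\end{proof}

\begin{proposition}\label{prop:key}
The space $S(A)$ is strongly proximal. More precisely, if $\La$ is a limit stabilizer at $x\in X$, then there is a state $\omega$ on $A$ with
\begin{equation}\label{eq:omega}
\omega(\rho(f)\pi(g))=f(x)\one_\La(g)\qquad(f\in C(X),\ g\in\G),
\end{equation}
and $\delta_\omega\in\overline{\G\mu}$ for every $\mu\in\pr(S(A))$.
\end{proposition}

\begin{proof}
Let $x_i\to x$ be a net defining $\La$, and let $\mu\in\pr(S(A))$. The map
\[
p\colon\pr(S(A))\to\pr(X),\qquad p(\nu)(f):=\int\varphi(\rho(f))\,d\nu(\varphi),
\]
is continuous and equivariant, so $p(\overline{\G\mu})$ is closed and invariant. As $X$ is a boundary, there are $\mu_i\in\overline{\G\mu}$ with $p(\mu_i)=\delta_{x_i}$.

If $f\geq0$ and $f(x_i)=0$, then the non-negative continuous function $\varphi\mapsto\varphi(\rho(f))$ has $\mu_i$-integral zero, so it vanishes on $\supp\mu_i$. Hence $\varphi\circ\rho=\delta_{x_i}$ for all $\varphi\in\supp\mu_i$. By \eqref{eq:generic} and Lemma~\ref{lem:local}, for each $f\in C(X)$ and $g\in\G$ we eventually have
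\begin{equation}\label{eq:shrink}
\varphi(\rho(f)\pi(g))=f(x_i)\one_\La(g)\qquad\text{for all }\varphi\in\supp\mu_i .
\end{equation}

Let $\omega$ be a cluster point of a net of states $\varphi_i\in\supp\mu_i$. By \eqref{eq:shrink}, it satisfies \eqref{eq:omega}. The elements $\rho(f)\pi(g)$ span a dense subspace of $A$, so evaluation at them separates states and generates the topology of $S(A)$. Thus $\omega$ does not depend on $\mu$, and \eqref{eq:shrink} shows that each neighborhood of $\omega$ eventually contains $\supp\mu_i$. Therefore $\mu_i\to\delta_\omega$.
\end{proof}

We can now deduce the main theorem.

\begin{theorem}[{\cite[Theorem 4.4]{KS}}]\label{thm:main}
There is exactly one boundary map $\psi$ on $A$. If $B\subset A$ is an invariant $C^*$-subalgebra containing the unit, for instance $B=C^*_\pi(\G)$, then $\psi|_B$ is the only boundary map on $B$. Moreover, $\psi(\rho(f))=f\circ\bX$ for $f\in C(X)$, and $\psi(\pi(g))=\one_{\Delta_g}$ for $g\in\G$.
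\end{theorem}

\begin{proof}
By the Hahn--Banach theorem, restriction maps $S(A)$ onto $S(B)$. So $S(B)$ is strongly proximal by Proposition~\ref{prop:key}, and $B$ has exactly one boundary map by Lemma~\ref{lem:prox} and Section~\ref{ss:states}. This includes the case $B=A$, and proves the first two assertions.

Since $X$ is minimal, $\rho$ is injective. Thus $\rho(f)\mapsto f\circ\bX$ is a boundary map on $B=\rho(C(X))$, and it must be $\psi|_B$.

We may therefore apply Lemma~\ref{lem:local} to the state $\delta_y\circ\psi$ and the point $\bX(y)$, for $y\in\partial_F\G$. It shows that $\psi(\pi(g))$ equals $1$ on $U:=\bX^{-1}(\interior X^g)$ and $0$ on $V:=\bX^{-1}(X\setminus X^g)$. The remaining set $\bX^{-1}(\partial X^g)$ has empty interior. Otherwise, by minimality and compactness, finitely many of its translates would cover $\partial_F\G$, and so finitely many translates of the nowhere dense set $\partial X^g$ would cover $X$. Hence $\overline U\cup\overline V=\partial_F\G$, and by continuity $\psi(\pi(g))$ is the indicator function of $\overline U=\Delta_g$.
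\end{proof}

\section{Traces and $C^*$-simplicity}\label{sec:appl}

This section does not use Theorem~\ref{thm:main}. We need only the case of Proposition~\ref{prop:key} in which $\mu$ is a point mass, in the following form.

\begin{corollary}\label{cor:closed}
Let $\La$ be a limit stabilizer at a point of $X$. Every non-empty closed invariant set $C\subset S(C^*_\pi(\G))$ contains the state $\pi(g)\mapsto\one_\La(g)$.
\end{corollary}

\begin{proof}
The states on $A$ whose restrictions lie in $C$ form a non-empty closed invariant set. By Proposition~\ref{prop:key}, this set contains $\omega$.
\end{proof}

We write $\sigma\prec\pi$ if $\pi(g)\mapsto\sigma(g)$ extends to a $*$-homomorphism $C^*_\pi(\G)\to C^*_\sigma(\G)$. For $H\leq\G$, the quasi-regular representation $\la_{\G/H}$ on $\ell^2(\G/H)$ is the GNS representation of $\one_H$. So $\la_{\G/H}\prec\sigma$ exactly when $\one_H$ defines a state on $C^*_\sigma(\G)$.

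\begin{theorem}[{cf.\ \cite[Theorem 5.2]{KS}}]\label{thm:prec}
Let $\La$ be a limit stabilizer at a point of $X$. Then $\la_{\G/\La}\prec\sigma$ for every unitary representation $\sigma\prec\pi$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:closed} to the set of states that factor through $C^*_\sigma(\G)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.8]{KS}}]\label{thm:trace}
Let $N$ be the kernel of the action on $X$. Then $C^*_\pi(\G)$ has a tracial state if and only if $\G/N$ acts topologically freely, that is, $\G_x^0=N$ for all $x\in X$. In that case $\one_N$ defines the only tracial state, and $\la_{\G/N}\prec\sigma$ whenever $\sigma\prec\pi$.
\end{theorem}

\begin{proof}
If $\tau$ is a tracial state, Corollary~\ref{cor:closed} with $C=\{\tau\}$ gives $\tau\circ\pi=\one_\La$ for every limit stabilizer $\La$ at every point. So all limit stabilizers equal one group $\La$. For each $x\in X$ we get $N\leq\G_x^0\leq\La\leq\bigcap_{z\in X}\G_z=N$.

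Conversely, if $\G_x^0=N$ for all $x$, then $N$ is a limit stabilizer and Theorem~\ref{thm:prec} applies to it. In particular $\one_N$ defines a state on $C^*_\pi(\G)$, which is tracial because $N$ is normal.
\end{proof}

As observed in \cite[Proposition 4.3]{KS}, these results apply to $\pi=\la_{\G/H}$ whenever $\G_x^0\leq H\leq\G_x$. Indeed, $\rho(f)\delta_{kH}:=f(kx)\delta_{kH}$ defines a covariant pair. If $\supp f\subset X^g$ and $f(kx)\neq0$, then $kx\in\interior X^g$, so $k^{-1}gk\in\G_x^0$ and $gkH=kH$. Hence the pair is germinal.

\begin{corollary}\label{cor:simple}
Let $\La$ be a limit stabilizer at $x\in X$. Then $C^*_\pi(\G)$ is simple if and only if $\pi\prec\la_{\G/\La}$. In particular:
\begin{enumerate}
\item[(i)] if $z\mapsto\G_z^0$ is continuous at $x$, then $C^*_{\la_{\G/\G_x^0}}(\G)$ is simple;
\item[(ii)] if $\G_x/\G_x^0$ is amenable, then $C^*_{\la_{\G/\G_x}}(\G)$ is simple.
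\end{enumerate}
\end{corollary}

\begin{proof}
Simplicity means that $\pi\prec\sigma$ whenever $\sigma\prec\pi$. By Theorem~\ref{thm:prec}, $\la_{\G/\La}$ is one such $\sigma$ and is weakly contained in all the others. This proves the criterion. In case (i) we have $\La=\G_x^0$, so the criterion holds trivially.

In case (ii), $\G_x$ acts on $\G_x/\La$ through the amenable group $\G_x/\G_x^0$. So there is a net of almost $\G_x$-invariant unit vectors $\xi_j\in\ell^2(\G_x/\La)\subset\ell^2(\G/\La)$. Each $g\notin\G_x$ moves $\G_x/\La$ to a disjoint set. Therefore $\langle\la_{\G/\La}(g)\xi_j,\xi_j\rangle\to\one_{\G_x}(g)$ for all $g\in\G$, and $\la_{\G/\G_x}\prec\la_{\G/\La}$.
\end{proof}

Part (i) is \cite[Corollary 5.3]{KS}, and part (ii) is one direction of \cite[Theorem 5.8]{KS}. The passage through an intermediate co-amenable subgroup in (ii) is taken from there; see also \cite[Lemma 2.2]{FG}.

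\section{Thompson's groups and a counterexample}\label{sec:thomp}

Let $D\subset\R/\Z$ be the set of dyadic points. Let $G$ be the group of orientation-preserving homeomorphisms $g$ of $\R/\Z$ such that $gD=D$ and, for each $y\in D$, the map $g$ is affine on some arc $[y,y+\varepsilon)$. Thompson's group $T$ consists of the elements of $G$ which are piecewise affine with finitely many breakpoints, all in $D$, and with slopes in $2^\Z$. Thompson's group $F$ is the stabilizer of $0$ in $T$.

Following \cite{LM,KS}, split each $y\in D$ into a left copy $y_-$ and a right copy $y_+$. The result is a Cantor set $K$, with a basis of clopen arcs $[a_+,b_-]$, where $a\neq b$ lie in $D$. The group $G$ acts faithfully on $K$, with $g(y_\pm)=(gy)_\pm$.

The group $T$ contains the dyadic rotations, and $F$ is transitive on $D\setminus\{0\}$ \cite[Lemma 4.2]{CFP}. So $T$ is transitive on the basic arcs. A probability measure on $K$ gives arbitrarily small mass to suitable basic arcs. Their complements are again basic arcs, and $T$ can move these into any given non-empty open set. Hence $K$ is a $\G$-boundary whenever $T\leq\G\leq G$.

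\begin{theorem}\label{thm:circle}
Let $T\leq\G\leq G$ and $H:=\{g\in\G:g(0)=0\}$. Then $C^*_{\la_{\G/H}}(\G)$ is simple and has no tracial state. In particular, this holds for $C^*_{\la_{T/F}}(T)$, which recovers \cite[Theorem 6.1]{KS}.
\end{theorem}

\begin{proof}
We have $H=\G_{0_+}$. The right derivative at $0$ is a homomorphism from $H$ to $\R_{>0}$ with kernel $\G_{0_+}^0$, so Corollary~\ref{cor:simple}(ii) gives simplicity. The action on $K$ is faithful, and some non-trivial elements of $F$ fix an arc pointwise. By Theorem~\ref{thm:trace}, there is no tracial state.
\end{proof}

The group $H$ is also the stabilizer of $0_-$, where the germs can be much larger.

\begin{example}\label{ex:counter}
Take $\G=G$ and $x=0_-\in K$. By Theorem~\ref{thm:circle}, $C^*_{\la_{\G/\G_x}}(\G)$ is simple. We claim that $\G_x/\G_x^0$ is not amenable.

Let $\widetilde T$ be the group of all lifts of elements of $T$ to homeomorphisms of $\R$. It is not amenable, since its quotient $T$ fixes no probability measure on $K$. Let $\theta\colon[1,\infty)\to[-\frac12,0)$ be the homeomorphism which sends each integer $n$ to $-2^{-n}$ and is affine on each $[n,n+1]$. Both $\theta$ and $\theta^{-1}$ preserve dyadic rationals.

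Given $h\in\widetilde T$, choose a dyadic $a<0$ so close to $0$ that $\theta h\theta^{-1}$ is defined on $[a,0)$. It is then an increasing homeomorphism onto an interval $[a',0)$, and it maps the dyadic points of the first interval onto those of the second. It is piecewise affine, with breakpoints that can accumulate only at $0$. Extend it over the rest of the circle by an element of $F$ sending $a$ to $a'$. This gives an element $\hat h\in\G_x$.

The germ of $\hat h$ at $0_-$ depends only on $h$, and $h\mapsto\hat h\G_x^0$ is a homomorphism $\widetilde T\to\G_x/\G_x^0$. If $h$ lies in its kernel, then $h$ is the identity near $+\infty$. Since $h$ commutes with $t\mapsto t+1$, it is the identity everywhere. So $\widetilde T$ embeds in $\G_x/\G_x^0$, which proves the claim.

The same argument applies to the countable group generated by $T$ and one element $\hat h$ for each $h\in\widetilde T$.
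\end{example}

\begin{remark}
Example~\ref{ex:counter} contradicts the ``only if'' part of \cite[Theorem 5.8]{KS}. The proof given there uses the assertion, from \cite[Proposition 2.3]{KS}, that if $\La_1\leq\La_2\leq\G$ and $\la_{\G/\La_2}\prec\la_{\G/\La_1}$, then $\La_1$ is co-amenable in $\La_2$. The weak containment does give a $\La_2$-invariant mean on $\G/\La_1$. However, there need not be one on $\La_2/\La_1$, a phenomenon discovered by Monod--Popa \cite{MP} and Pestov \cite{Pes}. We do not know whether its effect on \cite[Theorem 5.8]{KS} has been noticed before.
\end{remark}

\end{document}
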